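\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\db}{\bar\partial}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1} {\it #2}\par\medskip}

\begin{document}

\title{Cartan's formula and the weighted multiplicity formula for twisted Spin$^c$-Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the weighted quantization formula of Tian and Zhang for Hamiltonian torus actions. Cartan's formula compares the deformed $\db$-operator with the deformed $\partial$-operator, and this comparison replaces the local analysis at the critical points of the norm square of the moment map. Near the zero level the variables separate exactly. The same argument gives the Morse type inequalities in the K\"ahler case.
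\end{abstract}

\head{\S 0. Introduction}

Tian and Zhang [TZ1] proved the Guillemin--Sternberg conjecture [GS] by deforming the Spin$^c$-Dirac operator with the moment map. In [TZ2] they showed that for torus actions one may also twist by the bundle of $(p,0)$-forms, and that binomial weights then appear in the quantization formula. The purpose of this paper is to give a simpler proof of that result.

Let $(M,\omega)$ be a closed symplectic manifold with a Hamiltonian action of a torus $G$ of dimension $m$. Fix an inner product on the Lie algebra ${\bf g}$ and an orthonormal basis $V_1,\dots,V_m$, so that ${\bf g}={\bf g}^*={\bf R}^m$. We also write $V_i$ for the induced vector fields. The moment map $\mu=(\mu_1,\dots,\mu_m)$ is invariant and satisfies $d\mu_i=i_{V_i}\omega$. Let $J$ be an invariant almost complex structure for which $g=\omega(\cdot,J\cdot)$ is a Riemannian metric. Then
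\[ \grad\mu_i=JV_i. \tag{0.1}\]

Let $E$ be an equivariant Hermitian vector bundle with an invariant Hermitian connection $\nabla^E$. For $V\in{\bf g}$, let $L_V$ be the Lie derivative on $E$-valued forms, and let $r^E_V=L_V-\nabla^E_V$ be the resulting skew-adjoint endomorphism of $E$.

\stat{Definition 0.1 ([TZ2]).}{The bundle $E$ is $\mu$-positive if $\ii\sum_i\mu_i r^E_{V_i}$ is positive definite at each critical point of $|\mu|^2$ where $\mu\ne0$.}

Assume that $0$ is a regular value of $\mu$ and that $G$ acts freely on $P=\mu^{-1}(0)$, which may be empty. The reduction $M_G=P/G$ inherits an almost Hermitian structure, and an equivariant bundle $F$ on $M$ induces the bundle $F_G=F|_P/G$. Write $Q(M,F)$ for the equivariant index of the Spin$^c$-Dirac operator twisted by $F$, and use a superscript $G$ for invariant parts. The main theorem of [TZ2] is the following.

\stat{Theorem 0.2 (Tian--Zhang).}{If $E$ is $\mu$-positive, then for all $p\ge0$,
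\[ \dim Q(M,\wedge^{p,0}(T^*M)\otimes E)^G=\sum_{k=0}^p\binom{m}{p-k}\dim Q(M_G,\wedge^{k,0}(T^*M_G)\otimes E_G). \]}

The original proof estimates a Bochner formula by means of the Hessian of $|\mu|^2$ at each critical point, which may be degenerate. It then uses the local estimates and gluing of [TZ1, Sect.~2], and the Bismut--Lebeau analysis [BL] near $P$ as developed in [TZ1, Sect.~3]. The $K$-theoretic approach to such formulas, due to Paradan [P] and Paradan--Vergne [PV], rests on Atiyah's index theory of transversally elliptic operators. Teleman's algebraic approach [T] applies to projective varieties.

We keep the idea of deforming by the moment map, but we need none of this machinery. Twisting by $(p,0)$-forms makes a second Dirac operator available, built from $\partial$ instead of $\db$. The difference of the squares of the two deformed operators is, to leading order, a Lie derivative. On invariant forms it therefore reduces to the action of ${\bf g}$ on $E$, up to an error which can be made small. Since the second square is nonnegative, we can discard it, and no Hessian or local model at the nonzero critical levels is required. Near $P$ we choose the metric so that the variables separate. Besides standard elliptic theory on closed manifolds, the proof uses only the spectrum of the harmonic oscillator and the min-max principle.

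Several ingredients have precedents. For a circle acting on a K\"ahler manifold, Witten [W] and Mathai--Wu [MW] related the deformed Dolbeault Laplacian to the deformed de Rham Laplacian through the Lie derivative. Our Theorem 1.1 is a relative of their formula and of Nakano's identity. Local rescalings of the moment map near a critical value, as in Lemma 2.1, occur in [P] and in Hochs--Song [HS, Sect.~4.2]. Product models near a level of a torus moment map are used by Fujita--Furuta--Yoshida [FFY], and counting small eigenvalues by min-max is standard for Witten deformations. Our contribution is to use the comparison with $\partial$, in the almost complex setting, to remove the analysis at the critical points.

The holomorphic refinement in [TZ2] also follows. Suppose that $(M,\omega,J)$ is K\"ahler, that $E$ is holomorphic with Chern connection $\nabla^E$, and that $G$ acts holomorphically on both. Let $h^{p,q}(E)^G$ and $h^{p,q}(E_G)$ be the dimensions of $H^{p,q}(M,E)^G$ and $H^{p,q}(M_G,E_G)$.

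\stat{Theorem 0.3 (Tian--Zhang).}{In this situation, if $E$ is $\mu$-positive, then for all $p,q\ge0$,
\[ \sum_{j=0}^q(-1)^{q-j}h^{p,j}(E)^G\le\sum_{k=0}^p\binom{m}{p-k}\sum_{j=0}^q(-1)^{q-j}h^{k,j}(E_G). \]}

Section 1 introduces the two deformed operators and proves the comparison formula. Section 2 contains the proofs of Theorems 0.2 and 0.3. Section 3 consists of two remarks.

\head{\S 1. Two deformed Dirac operators and a comparison formula}

In this section $(J,g)$ is any invariant almost Hermitian structure on $M$. We define the operators in a), deform them in b), and compare them in c). Braces denote anticommutators. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and first Sobolev norms. Constants $C$ may change from line to line, but never depend on the parameter $T$ or on the section $s$.

\head{a). The Dirac operators}

The exterior covariant derivative $d^E$ on $\Omega^{*,*}(M,E)$ has components $\partial$ and $\db$ of bidegrees $(1,0)$ and $(0,1)$. Its other two components are bundle maps, of bidegrees $(2,-1)$ and $(-1,2)$. Set
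\[ D=\sqrt2(\db+\db^*),\qquad \widehat D=\sqrt2(\partial+\partial^*). \]
Both $D^2$ and $\widehat D^2$ have principal symbol $|\xi|^2$, so $D^2-\widehat D^2$ has order at most one.

Put $F=\wedge^{p,0}(T^*M)\otimes E$. On $\Omega^{p,*}(M,E)=\Omega^{0,*}(M,F)$, the operator $D$ has the symbol of the Spin$^c$-Dirac operator twisted by $F$. Thus $\dim Q(M,F)^G$ is the index of
\[ D:\Omega^{p,\rm even}(M,E)^G\to\Omega^{p,\rm odd}(M,E)^G. \]
This index does not change if we add an odd equivariant bundle map to $D$, or if we move $(J,g)$ continuously through invariant structures.

\head{b). The deformations}

Let $f$ be an invariant real function such that
\[ \grad f=JX,\qquad X=\sum_{i=1}^m\phi_iV_i, \tag{1.1}\]
for some smooth invariant real functions $\phi_i$. The example used in [TZ1, TZ2] is $f=|\mu|^2/2$, $\phi_i=\mu_i$. For $T\ge1$, set
\[ \db_T=e^{-Tf}\db e^{Tf}=\db+T\,\db f\wedge,\qquad \partial_T=e^{-Tf}\partial e^{Tf}=\partial+T\,\partial f\wedge, \]
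\[ D_T=\sqrt2(\db_T+\db_T^*),\qquad \widehat D_T=\sqrt2(\partial_T+\partial_T^*). \]

\head{c). The comparison formula}

\stat{Theorem 1.1.}{There is a self-adjoint endomorphism $R$ of the bundle $\wedge^{*,*}(T^*M)\otimes E$, independent of $T$, such that every invariant form $s$ satisfies
\[ \|D_Ts\|^2=\|\widehat D_Ts\|^2+4T\langle Rs,s\rangle+\langle(D^2-\widehat D^2)s,s\rangle, \tag{1.2}\]
and such that at every zero of $X$,
\[ R\ \ge\ \ii\sum_i\phi_ir^E_{V_i}-\sum_i|d\phi_i|\,|V_i|. \tag{1.3}\]
Moreover, every invariant form $s$ satisfies
\[ \|s\|_1+T\big\||X|s\big\|\le C\big(\|D_Ts\|+\sqrt T\|s\|\big). \tag{1.4}\]}

{\it Proof.} By (1.1), the adjoints of $\db f\wedge$ and $\partial f\wedge$ are $-\ii\,i_{X^{0,1}}$ and $\ii\,i_{X^{1,0}}$. Also $2|\db f|^2=2|\partial f|^2=|X|^2$. Expanding the squares gives
\[ D_T^2=D^2+T^2|X|^2+2T(A+A^*),\qquad \widehat D_T^2=\widehat D^2+T^2|X|^2+2T(\widehat A+\widehat A^*), \tag{1.5}\]
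where
\[ A=(\db\db f)\wedge-\ii\{\db,i_{X^{0,1}}\},\qquad \widehat A=(\partial\partial f)\wedge+\ii\{\partial,i_{X^{1,0}}\}. \]
The sum $\{\db,i_{X^{0,1}}\}+\{\partial,i_{X^{1,0}}\}$ is the component of bidegree $(0,0)$ of $\{d^E,i_X\}$. Cartan's formula $L_V=\{d^E,i_V\}+r^E_V$ gives
\[ \{d^E,i_X\}=\sum_i\big(\phi_iL_{V_i}-\phi_ir^E_{V_i}+d\phi_i\wedge i_{V_i}\big). \]
The operators $L_{V_i}$ preserve the bidegree and kill invariant forms. So on invariant forms $A-\widehat A$ equals the bundle map
\[ \ii\sum_i\phi_ir^E_{V_i}-\ii\sum_i(d\phi_i\wedge i_{V_i})^{0,0}+(\db\db f-\partial\partial f)\wedge. \tag{1.6}\]
Let $R$ be the self-adjoint part of (1.6). Subtracting the two identities in (1.5) proves (1.2).

The $(0,2)$ and $(2,0)$ parts of $d\,df=0$ express $\db\db f$ and $\partial\partial f$ as bundle maps applied to $df$. These forms therefore vanish where $X=0$. The norm of $(d\phi_i\wedge i_{V_i})^{0,0}$ is at most $|d\phi_i||V_i|$. This proves (1.3).

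Finally, the first order parts of $A$ and $A^*$ are $-\ii\nabla_{X^{0,1}}$ and $-\ii\nabla_{X^{1,0}}$. Hence $A+A^*$ differs from $-\ii\sum_i\phi_iL_{V_i}$ by a bundle map. For invariant $s$, (1.5) then gives
\[ \|D_Ts\|^2\ge\|Ds\|^2+T^2\big\||X|s\big\|^2-CT\|s\|^2. \]
Together with the elliptic estimate $\|s\|_1\le C(\|Ds\|+\|s\|)$, this is (1.4). $\Box$

\head{\S 2. Proof of the main theorems}

We now assume that $E$ is $\mu$-positive. In a) we choose $f$ and show that invariant forms of small energy concentrate near $P$. Theorem 0.2 is proved in b), and Theorem 0.3 in c).

\head{a). An estimate away from the zero level}

We start with the structure $(J,g)$ of the Introduction. To control the last term of (1.3), we flatten $|\mu|^2/2$ near its nonzero critical levels.

\stat{Lemma 2.1.}{There is a smooth function $\Phi$ on ${\bf g}$, equal to $|y|^2/2$ near $0$, with the following properties. The function $f=\Phi\circ\mu$ satisfies (1.1) with $\phi=(\grad\Phi)\circ\mu$, and
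\[ R>0\quad\text{at every zero of $X$ in }M\setminus P. \tag{2.1}\]}

{\it Proof.} By (0.1), $x$ is critical for $|\mu|^2$ exactly when $\mu(x)$ lies in the isotropy algebra ${\bf g}_x$. Only finitely many isotropy algebras ${\bf h}$ occur. The fixed set of each ${\bf h}$ has finitely many components, and on each component the orthogonal projection of $\mu$ to ${\bf h}$ is constant. So $\mu$ takes only finitely many nonzero values $\beta$ on the critical set.

Choose $\delta>0$ so that the closed balls of radius $\delta$ about these $\beta$ are disjoint and miss $0$, and so that each ball meets only those isotropy algebras that contain its center. Given $0<\varepsilon<1$, take a smooth function $\eta:[0,\infty)\to(0,1]$ equal to $\varepsilon$ near $0$ and to $1$ on $[\delta,\infty)$. Put
\[ \Phi(y)=\frac{|y|^2}2+\sum_\beta\int_{|y-\beta|}^\infty(1-\eta(t))\,t\,dt. \]
Outside the balls $\grad\Phi(y)=y$. In the ball about $\beta$,
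\[ \grad\Phi(y)=\beta+\eta(|y-\beta|)(y-\beta). \]
In the latter case, if an isotropy algebra contains one of $y$ and $\grad\Phi(y)$, then it contains $\beta$, and hence both. So the zeros of $X$ are exactly the critical points of $|\mu|^2$.

Those outside $P$ form a compact set independent of $\varepsilon$, on which $\phi_i=\mu_i$ and $d\phi_i=\varepsilon\,d\mu_i$. There (1.3) reads
\[ R\ge\ii\sum_i\mu_ir^E_{V_i}-\varepsilon\sum_i|V_i|^2, \]
which is positive for small $\varepsilon$. $\Box$

\medskip
Fix this $f$. Below we shall alter $(J,g)$, keeping (1.1), but only in a neighborhood of $P$ that contains no critical point of $f$ outside $P$. This does not affect (2.1).

\stat{Theorem 2.2.}{Assume (1.1) and (2.1). Let $U'$ be an invariant open neighborhood of $P$, and let $Z$ be a bundle map independent of $T$. Then for large $T$ and all invariant forms $s$,
\[ \|s\|_{L^2(M\setminus U')}\le CT^{-1/2}\big(\|(D_T+Z)s\|+\|s\|\big). \tag{2.2}\]}

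{\it Proof.} Take an invariant cutoff $\psi$ that equals $1$ on $M\setminus U'$ and vanishes near $P$. By (2.1) and compactness, there is $a>0$ with $R\ge a-C|X|$ on the support of $\psi$. Apply (1.2) to $u=\psi s$, discard $\|\widehat D_Tu\|^2$, and use (1.4):
\begin{align*}
4aT\|u\|^2&\le\|D_Tu\|^2+C\big(\|u\|_1+T\big\||X|u\big\|\big)\|u\|\\
&\le\|D_Tu\|^2+C\|D_Tu\|\,\|u\|+C\sqrt T\|u\|^2.
\end{align*}
So $\sqrt T\|u\|\le C\|D_Tu\|$ for large $T$. Since $[D_T,\psi]$ and $Z$ are bounded and independent of $T$, (2.2) follows. $\Box$

\head{b). Proof of Theorem 0.2}

Let $B\subset{\bf R}^m$ be a small open ball about $0$, and let $U=\mu^{-1}(B)$, so that $f=|\mu|^2/2$ on $U$. The retraction onto $P$ along normal geodesics, together with $y=\mu$, identifies $U$ equivariantly with $P\times B$. Let $\pi:U\to M_G$ be the projection. Let $H\subset TP$ be the orthogonal complement of the orbits, with the complex structure and metric that define those of $M_G$.

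Define the {\it product structure} $(J_0,g_0)$ on $P\times B$ as follows. On $H$ it is the given structure. The fields $V_i$, $\partial/\partial y_i$ are orthonormal and orthogonal to $H$, and $J_0V_i=\partial/\partial y_i$.

\stat{Lemma 2.3.}{The structure $(J,g)$ can be deformed inside $U$, through invariant almost Hermitian structures satisfying (0.1), to one that equals $(J_0,g_0)$ near $P$.}

{\it Proof.} The form $\omega_0=g_0(J_0\cdot,\cdot)$ satisfies $i_{V_i}\omega_0=d\mu_i=i_{V_i}\omega$. Along $P$, the fields $\partial/\partial y_i$ lie in the span of the $JV_j$. This span is $\omega$-orthogonal to $H$, and it is isotropic because $\omega(JV_i,JV_j)=d\mu_i(V_j)=0$. Hence $\omega_0=\omega$ on $TM|_P$.

Let $\chi$ be an invariant cutoff equal to $1$ near $P$. If its support is small, the forms $\omega^t=\omega+t\chi(\omega_0-\omega)$, $0\le t\le1$, are nondegenerate, and $i_{V_i}\omega^t=d\mu_i$. Polar decomposition of $\omega^t$ with respect to the metric $g+t\chi(g_0-g)$ gives an $\omega^t$-compatible almost complex structure $J^t$. The pairs $(J^t,\omega^t(\cdot,J^t\cdot))$ form the required path. $\Box$

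\medskip
This deformation changes neither side of the formula to be proved, and it preserves (1.1). After shrinking $B$, we may thus assume that $(J,g)=(J_0,g_0)$ on $U$.

The bundle $T^{*(0,1)}U$ is now the orthogonal sum of $\pi^*T^{*(0,1)}M_G$ and the trivial bundle with invariant orthonormal frame $\sqrt2\,\db y_i$. The conjugate splitting gives
\[ F_G\cong\bigoplus_{k=0}^p\wedge^{k,0}(T^*M_G)\otimes E_G\otimes\wedge^{p-k}{\bf C}^m. \tag{2.3}\]
Identify $F|_U$ with $\pi^*F_G$ by parallel transport along the rays of $B$, for an invariant Hermitian connection, and identify $\sqrt2\,\db y_i$ with $dy_i$. Invariant elements of $\Omega^{0,*}(U,F)$ then become sections of the graded tensor product
\[ \big(\wedge^{0,*}(T^*M_G)\otimes F_G\big)\,\widehat\otimes\,\wedge^*(T^*B)\quad\text{over }M_G\times B. \tag{2.4}\]
The orbits in $U$ have constant volume, so the $L^2$ norms agree up to a constant, which we normalize to $1$.

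Let $D_G=\sqrt2(\db+\db^*)$ act on $\Omega^{0,*}(M_G,F_G)$. On $M_G\times{\bf R}^m$ consider
\[ {\cal D}_T=D_G\,\widehat\otimes\,1+1\,\widehat\otimes\,(d_T+d_T^*),\qquad d_T=d+T\sum_iy_i\,dy_i\wedge. \]
Under (2.4), $D_T$ and ${\cal D}_T$ have the same principal symbol and the same term in $T$. Their difference is therefore an odd self-adjoint bundle map independent of $T$. Cutting it off and shrinking $B$ again, we obtain an odd self-adjoint equivariant bundle map $Z$ on $M$ such that ${\bf D}_T=D_T+Z$ satisfies
\[ {\bf D}_T={\cal D}_T\quad\text{on invariant sections over }U. \tag{2.5}\]

We have ${\cal D}_T^2=D_G^2+(d_T+d_T^*)^2$. On $j$-forms on ${\bf R}^m$, the second term is the harmonic oscillator
\[ \sum_i\Big(-\frac{\partial^2}{\partial y_i^2}+T^2y_i^2-T\Big)+2Tj. \]
Its kernel is spanned by the function $\gamma_T={\rm const}\cdot e^{-T|y|^2/2}$ of norm one, and its other eigenvalues are at least $2T$. Let $K=\ker D_G$, and choose $c\in(0,1]$ so that $D_G^2$ has no eigenvalue in $(0,c^2)$. Then ${\cal D}_T$ kills $K\otimes\gamma_T$, and for compactly supported $s$,
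\[ \|{\cal D}_Ts\|\ge c\|s\|\quad\text{if }s\perp K\otimes\gamma_T. \tag{2.6}\]

\stat{Proposition 2.4.}{For large $T$, the number of eigenvalues of ${\bf D}_T^2$ in $[0,c^2/4)$, counted with multiplicity, is $\dim K^{\rm even}$ on $\Omega^{0,\rm even}(M,F)^G$ and $\dim K^{\rm odd}$ on $\Omega^{0,\rm odd}(M,F)^G$.}

{\it Proof.} Let $\rho=\rho(y)$ be a cutoff with compact support in $U$, equal to $1$ on an invariant open neighborhood $U'$ of $P$. For $u\in K$ set $I_Tu=\rho\,u\otimes\gamma_T$. As $T\to\infty$, the Gaussian concentrates at $y=0$. So, uniformly for $\|u\|=1$,
\[ \|I_Tu\|\to1,\qquad\|{\bf D}_TI_Tu\|=\big\||d\rho|\,u\otimes\gamma_T\big\|\to0. \tag{2.7}\]

Now let $s$ be invariant and orthogonal to $I_TK$. Then $\rho s\perp K\otimes\gamma_T$. By (2.5) and (2.6),
\[ c\|\rho s\|\le\|{\bf D}_T(\rho s)\|\le\|{\bf D}_Ts\|+C\|s\|_{L^2(M\setminus U')}. \]
Adding $c\|(1-\rho)s\|$ and applying (2.2), we get
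\[ c\|s\|\le\|{\bf D}_Ts\|+CT^{-1/2}\big(\|{\bf D}_Ts\|+\|s\|\big). \]
So $\|{\bf D}_Ts\|\ge(c/2)\|s\|$ for large $T$. Since $I_T$ preserves the grading, this inequality, (2.7) and the min-max principle give the result. $\Box$

\medskip
The operator ${\bf D}_T$ matches the even and odd eigenspaces of ${\bf D}_T^2$ for each positive eigenvalue. Its invariant index is therefore $\dim K^{\rm even}-\dim K^{\rm odd}$. That is,
\[ \dim Q(M,F)^G=\dim Q(M_G,F_G). \]
By (2.3), this is Theorem 0.2. $\Box$

\head{c). Proof of Theorem 0.3}

In the K\"ahler case we must keep $J$ and $\db$ fixed, so we obtain (2.5) by changing only metrics. We use the standard description of the K\"ahler quotient ([GS, Sect.~4], [K, Sect.~7]). The action extends to a holomorphic action of the complexified torus $G_{\bf C}$. The set $M^s=G_{\bf C}\cdot P$ is open, and $P\to M_G$ extends to a holomorphic principal $G_{\bf C}$-bundle $\pi:M^s\to M_G$. Consequently $F|_{M^s}=\pi^*F_G$ as equivariant holomorphic bundles.

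For small $B$, the map $(\pi,\mu)$ identifies $U/G$ with $M_G\times B$. The matrix $\db\mu_i(V_j)=\frac{\ii}2g(V_i,V_j)$ is invertible on $U$, so the forms $\db\mu_i$ span a complement of $\pi^*T^{*(0,1)}M_G$ in $T^{*(0,1)}U$. Let $g_0$ be the Hermitian metric on $U$ for which these two summands are orthogonal, the $\sqrt2\,\db\mu_i$ are orthonormal, and $\pi^*$ is isometric on covectors. Then $J\grad_{g_0}\mu_i$ is killed by $d\pi$ and by all $d\mu_j$, so it is tangent to the orbits.

Replace $g$ by the metric whose dual is $\chi g_0^{-1}+(1-\chi)g^{-1}$, where $\chi$ is an invariant cutoff supported in $U$ and equal to $1$ near $P$. The gradient of $f$ depends linearly on the dual metric, and $G$ acts freely on $U$. So (1.1) still holds, with the $\phi_i$ changed only in $U$, and Theorem 2.2 applies.

Next change the metric of $F$ so that near $P$ it is the pullback of a metric on $F_G$, divided by the volume of the orbit. This replaces the $L^2$ norm by an equivalent one, and changes $\db_T^*$ by a bundle map independent of $T$. Hence ${\bf D}_T=\sqrt2(\db_T+\db_T^*)$, formed with the new adjoint, satisfies (2.2).

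Shrink $B$ and identify $\sqrt2\,\db\mu_i$ with $dy_i$. Then (2.4) is again an isometric description of the invariant forms on $U$. Since $\pi$ is holomorphic and $\db\db\mu_i=0$, we have exactly
\[ \sqrt2\,\db_T=\sqrt2\,\db\,\widehat\otimes\,1+1\,\widehat\otimes\,d_T. \]
Thus (2.5) holds. Now ${\bf D}_T^2$ and $D_G^2$ preserve the degree, so the proof of Proposition 2.4 applies in each degree separately.

For large $T$, the invariant eigenforms of ${\bf D}_T^2$ with eigenvalue below $c^2/4$ therefore span a space of dimension $\dim H^{0,j}(M_G,F_G)$ in degree $j$. These spaces form a complex under $\db_T$, whose cohomology is isomorphic to $H^{p,*}(M,E)^G$ by Hodge theory. For a holomorphic bundle $W$ on $M_G$, put $e_q(W)=\sum_{j\le q}(-1)^{q-j}\dim H^{0,j}(M_G,W)$. The Morse inequalities for a finite dimensional complex give
\[ \sum_{j=0}^q(-1)^{q-j}h^{p,j}(E)^G\le e_q(F_G). \tag{2.8}\]

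Evaluation on the invariant holomorphic fields $V_i^{1,0}$ gives an exact sequence of holomorphic bundles
\[ 0\to T^{*(1,0)}M_G\to(T^{*(1,0)}M)_G\to M_G\times{\bf C}^m\to0. \tag{2.9}\]
So $F_G$ has a holomorphic filtration whose quotients are the summands in (2.3). For an exact sequence $0\to W_1\to W_2\to W_3\to0$, the number $e_q(W_1)+e_q(W_3)-e_q(W_2)$ is the rank of the connecting map on $H^{0,q}(M_G,W_3)$, and hence nonnegative. Applying this to the filtration and using (2.8) proves Theorem 0.3. $\Box$

\head{\S 3. Further remarks}

\noindent{\bf Remark 3.1.} Suppose that the endomorphism in Definition 0.1 is negative definite instead. Then Lemma 2.1 holds with $f=-\Phi\circ\mu$ and $\phi=-(\grad\Phi)\circ\mu$. The ground state of the oscillator becomes $\gamma_T\,dy_1\wedge\dots\wedge dy_m$, and the rest of \S2 b) is unchanged. So the formula of Theorem 0.2 holds with a factor $(-1)^m$ on the right, which recovers [TZ2, Theorem 3.3].

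\medskip
\noindent{\bf Remark 3.2.} In [TZ2] the decomposition (2.3) is taken to be holomorphic in the K\"ahler case. We used a filtration because (2.9) need not split. For the circle acting on ${\bf P}^2$ with weights $(0,1,1)$, with $M_G={\bf P}^1$, it is the Euler sequence.

\head{References}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[BL] J.-M. Bismut and G. Lebeau, Complex immersions and Quillen metrics. {\it Publ. Math. IHES} 74 (1991), 1--297.

[FFY] H. Fujita, M. Furuta and T. Yoshida, Torus fibrations and localization of index III. {\it Comm. Math. Phys.} 327 (2014), 665--689.

[GS] V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of group representations. {\it Invent. Math.} 67 (1982), 515--538.

[HS] P. Hochs and Y. Song, Equivariant indices of Spin$^c$-Dirac operators for proper moment maps. {\it Duke Math. J.} 166 (2017), 1125--1178.

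[K] F. C. Kirwan, {\it Cohomology of Quotients in Symplectic and Algebraic Geometry.} Princeton Univ. Press, 1984.

[MW] V. Mathai and S. Wu, Equivariant holomorphic Morse inequalities I: a heat kernel proof. {\it J. Differential Geom.} 46 (1997), 78--98.

[P] P.-E. Paradan, Localization of the Riemann--Roch character. {\it J. Funct. Anal.} 187 (2001), 442--509.

[PV] P.-E. Paradan and M. Vergne, Witten non abelian localization for equivariant $K$-theory, and the $[Q,R]=0$ theorem. {\it Mem. Amer. Math. Soc.} 261 (2019); arXiv:1504.07502.

[T] C. Teleman, The quantization conjecture revisited. {\it Ann. of Math.} 152 (2000), 1--43.

[TZ1] Y. Tian and W. Zhang, An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg. {\it Invent. Math.} 132 (1998), 229--259.

[TZ2] Y. Tian and W. Zhang, Symplectic reduction and a weighted multiplicity formula for twisted Spin$^c$-Dirac operators. {\it Asian J. Math.} 2 (1998), 591--608; arXiv:math/9802105.

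[W] E. Witten, Holomorphic Morse inequalities. In {\it Algebraic and Differential Topology}, Teubner-Texte Math. 70 (1984), 318--333.

}

\end{document}
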